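\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}
\newcommand{\lcp}{\operatorname{\mathsf{lcp}}}
\newcommand{\per}{\operatorname{\mathsf{per}}}
\newcommand{\dd}{\mathinner{.\,.}}
\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\bra}[1]{\langle #1\rvert}
\newcommand{\tO}{\tilde O}
\newcommand{\W}{\mathcal{W}}

\title{Quantum Longest Common Substring without Quantum Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Akmal and Jin (SODA 2022) proved that \emph{Longest Common Substring} can be solved in $\tO(n^{2/3})$ quantum time, which is optimal up to logarithmic factors. We give a short proof of their theorem, in the same model, whose only quantum ingredients are Grover search and amplitude amplification. Three replacements make this possible:
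\begin{itemize}
\item The quantum walk becomes a Grover search in the Hadamard basis, and its history-independent data structures become a single array updated by XOR.
\item Dynamic two-dimensional range searching becomes an equality test between short keys, computed from two fixed binary search trees.
\item String synchronizing sets become one minimizer of a pairwise independent hash function per window.
\end{itemize}
\end{abstract}

\section{Introduction}

Computing the Longest Common Substring (LCS) of two strings is among the oldest problems in string processing, and suffix trees solve it in linear time \cite{Wei73}. A quantum algorithm with oracle access to the strings does not have to read them in full. Le Gall and Seddighin \cite{LS22} gave an $\tO(n^{5/6})$-time algorithm,\footnote{The notation $\tO(\cdot)$ suppresses factors polylogarithmic in the input length $n$.} and derived an $\tilde\Omega(n^{2/3})$ query lower bound from Element Distinctness \cite{AS04}. Akmal and Jin \cite{AJ22} then closed the gap with an $\tO(n^{2/3})$-time algorithm.

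Their proof is long, in large part because it bounds time as well as queries. It runs a quantum walk \cite{MNRS11} whose states carry several dynamic data structures. Each of these must be history-independent and fast in the worst case, and their occasional failures must be shown not to disturb the walk. Jin and Nogler \cite{JN23} later obtained the finer bound $\tO(n^{2/3}/d^{1/6-o(1)})$ for detecting a common substring of length $d$, by supplying the same walk with a more elaborate construction of synchronizing sets. We know of no earlier proof of the $\tO(n^{2/3})$ time bound that avoids this machinery.

\subsection{Our Results}

We reprove the LCS theorem of Akmal and Jin \cite[Theorem 3.1]{AJ22} in full: the algorithm is exact, works on all strings over a polynomially bounded alphabet, and takes $\tO(n^{2/3})$ queries and time (Theorem~\ref{thm:main}). The proof uses no lemma of \cite{AJ22}, no quantum walk theorem, and no algorithm for Element Distinctness. Figure~\ref{fig:table} compares the ingredients. We do not treat the other string problems studied in \cite{AJ22}.

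\begin{figure}[ht]
\centering\small
\begin{tabular}{|p{2.8cm}|p{6.2cm}|p{5.3cm}|}
\hline
\textbf{Task} & \textbf{Akmal and Jin} & \textbf{This work}\\
\hline
Searching & MNRS walk on a Johnson graph & Nested Grover search (Section~\ref{sec:search})\\
\hline
Storing a sample & Hash tables, skip lists with indexing and range minima, 2D range sums & One array of XORs (Section~\ref{sec:search})\\
\hline
Finding a match in the sample & Dynamic Two String Families LCP & Equality of keys (Section~\ref{sec:keys})\\
\hline
Choosing anchors & Approximate difference covers, synchronizing sets, min-wise hashing & Two coprime grids and a minimizer (Section~\ref{sec:anchors})\\
\hline
\end{tabular}
\caption{The two proofs of the $\tO(n^{2/3})$ time bound.}
\label{fig:table}
\end{figure}

\subsection{Technical Overview}

Suppose we want to detect a common substring of length $d$. As in \cite{AJ22}, we choose $m=O(n/d^{3/4})$ positions in each string, called red and blue \emph{anchors}, each computable in $\tO(\sqrt d)$ time. We then look for a \emph{witness pair}: a red and a blue anchor that extend, leftwards and rightwards, to a match of total length at least $d$. The budget allows about $m^{2/3}$ operations on anchors.

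\paragraph{Searching without a walk.}
Pretend for now that anchors have short keys, and that a witness pair is a pair with equal keys. Store $r=m^{2/3}$ random blue anchors in a table indexed by key, and Grover-search the red anchors for a hit. This costs $\sqrt m$ and succeeds with probability $r/m$, so $m^{1/6}$ rounds of amplitude amplification suffice. The obstacle is that every round reflects about the superposition of all samples \emph{together with their tables}, and rebuilding the table costs $r$.

We draw the $r$ sampled anchors independently. In the Hadamard basis, the reflection then just asks whether one of $r$ registers is nonzero. Grover search answers this with $\tO(\sqrt r)$ tests, and each test needs only \emph{one} anchor to be taken out of the table and put back. The total is $r+m^{1/6}(\sqrt m+\sqrt r)=O(m^{2/3})$. A cell of the table simply holds the XOR of the indices sent to it, so updates commute and nothing can overflow.

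\paragraph{From witness pairs to keys.}
Being a witness pair is not an equivalence relation, since the match can be split between left and right in many ways. However, the search above tolerates a key shared by $m^{1/3}$ anchors. So we sample about $r$ pivots, and sort them once by their right contexts and once by their left contexts. If the two anchors of a witness pair fall in the same gap of either order, that gap serves as the key. Otherwise a pivot separates them in each order. The length of their match is then determined by four numbers, two known to each anchor, and rounding turns the required inequalities into equalities.

\paragraph{Anchors.}
By the Chinese remainder theorem, two sparse grids with coprime steps align to within $\sqrt d$ somewhere inside the common substring. A minimizer removes the remaining offset with constant probability, unless the neighborhood is periodic. In that case we use the ends of the periodic stretch.

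\subsection{Related Work}

\paragraph{Quantum search.}
Searching against a stored table goes back to Brassard, H{\o}yer, and Tapp \cite{BHT98}. Amplifying over the choice of the table is the $\tO(m^{3/4})$ algorithm of Buhrman et al.\ \cite{BDH05}. Ambainis \cite{Amb07} reached $m^{2/3}$ by updating the table one element at a time, and Magniez, Nayak, Roland, and Santha \cite{MNRS11} recast this as an approximate reflection inside amplitude amplification. Childs and Kothari \cite{CK12} walk on tuples in place of subsets. Section~\ref{sec:search} follows these ideas but performs the reflection by Grover search. We know no reference for that step, although it is elementary and may be folklore. Cells that hold a sum of their entries are familiar from invertible Bloom lookup tables \cite{GM11}.

\paragraph{String algorithms.}
Anchoring is a classical technique for LCS \cite{SV13,CCI18}, and the search for a witness pair is the Two String Families LCP problem of \cite{CCI18}. Random pivots already appear in \cite{AJ22}, where they give integer coordinates to a range searching structure; here they make that structure unnecessary. The dyadic rounding we use is a standard way to reduce comparison to equality.

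Our anchors keep the plan and the parameters of \cite{AJ22}: a coarse difference cover \cite{BK03}, corrected by a locally consistent choice. The minimizers of \cite{SWA03,RHH04} take the place of synchronizing sets \cite{KK19}. The treatment of periodic stretches by least rotations is taken from \cite{CKPR21,AJ22}.

\subsection{Paper Organization}

Section~\ref{sec:prelim} fixes the model and lists the standard facts we use. Section~\ref{sec:lcs} contains the whole proof, and Section~\ref{sec:open} poses two questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations and Basic Properties of Strings}

We write $[i\dd j]$ and $[i\dd j)$ for intervals of integers, and $s[i\dd j)$ for $s[i]\cdots s[j-1]$. The reverse of $A$ is $A^R$, and $\lcp(A,B)$ is the length of the longest common prefix of $A$ and $B$. For strings $A,B,C$ of equal length,
\begin{equation}\label{eq:lcp}
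\lcp(A,C)\ \ge\ \min\{\lcp(A,B),\lcp(B,C)\},
\end{equation}
with equality when $B$ lies weakly between $A$ and $C$ in lexicographic order.

A string has \emph{period} $q\ge1$ if any two of its characters at distance $q$ agree, and $\per(A)$ is the least period of $A$. Both $\per(A)$ and the lexicographically least rotation of $A$ can be computed deterministically in linear time \cite{KMP77,Boo80}.

\begin{lem}[Fine and Wilf \cite{FW65}]\label{lem:fw}
A string of length at least $q+q'$ with periods $q$ and $q'$ also has period $\gcd(q,q')$.
\end{lem}

\subsection{Problem Definition}

\noindent\fbox{\begin{minipage}{0.96\textwidth}
Longest Common Substring\\
\textbf{Input:} Strings $s,t$ of total length $n$ over the alphabet $[1\dd n^{O(1)}]$.\\
\textbf{Task:} Compute the largest $d$ such that some string of length $d$ occurs in both $s$ and $t$.
\end{minipage}}

\subsection{Computational Model}

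We work in the model of \cite{AJ22}. The string $s$ is given by the oracle $\ket{i,z}\mapsto\ket{i,z\oplus s[i]}$, and likewise $t$. Time counts oracle calls, elementary gates, and quantum random access gates, which swap a work register with a memory cell whose address is held in another register. In particular, a time bound is also a query bound. Classical RAM algorithms can be run in superposition with polylogarithmic overhead.

Suppose a bounded-error algorithm computes a function $F$. By majority voting and uncomputing, we can implement $\ket{x,z}\mapsto\ket{x,z\oplus F(x)}$ up to error $n^{-c}$, for any constant $c$, at a polylogarithmic overhead. Such errors add up at most linearly \cite{BBBV97}, and we make polynomially many calls, so we treat these subroutines as exact. All our classical random choices are made before the searches that depend on them. Thus every subroutine called in superposition computes a fixed function.

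\subsection{Basic Quantum Primitives}

\paragraph{Grover search \cite{Gro96,BHMT02}.}
Given an oracle $\ket{i,z}\mapsto\ket{i,z\oplus z_i}$ for bits $z_1,\dots,z_N$, where $N\le n^{O(1)}$, one can compute their OR, and find a $1$ if there is one, with $\tO(\sqrt N)$ oracle calls and gates. In particular, one can apply the phase $(-1)^{\mathrm{OR}(z_1,\dots,z_N)}$ at this cost, returning the work qubits to zero. Binary search for the first mismatch then gives the $\lcp$ and the lexicographic order of two length-$d$ strings in $\tO(\sqrt d)$ time.

\paragraph{Amplitude amplification \cite{BHMT02}.}
Suppose that measuring $\ket\psi$ gives a \emph{marked} outcome with probability at least $\varepsilon$, where $\varepsilon\le 1/2$ is known. Then a marked outcome can be obtained with constant probability from $O(\log(1/\varepsilon))$ preparations of $\ket\psi$ and $O(1/\sqrt\varepsilon)$ applications of two reflections: the sign flip on marked basis states, and $2\ket\psi\bra\psi-I$. The state always stays in the span of the marked and unmarked parts of $\ket\psi$, so the reflections need to be correct only there.

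\section{Longest Common Substring}\label{sec:lcs}

This section proves the following result of Akmal and Jin.

\begin{thm}\label{thm:main}
There is a bounded-error quantum algorithm for Longest Common Substring that uses $\tO(n^{2/3})$ queries and $\tO(n^{2/3})$ time.
\end{thm}

Section~\ref{sec:outline} states three lemmas and deduces the theorem from them. Sections~\ref{sec:search}, \ref{sec:keys}, and~\ref{sec:anchors} prove one lemma each, and can be read in any order.

\subsection{Anchoring via Keys}\label{sec:outline}

\paragraph{Notations and input assumptions.}
Fix a threshold $d\in[1\dd n]$. We extend $s$ in both directions by a new symbol $\#$, and $t$ by a different new symbol $\$$. Every integer is now a valid position, and no new common substring arises. The letter $m$ will denote a power of $8$ with $8\le m=O(n)$, and we put
\[ k=m^{1/3},\qquad r=m^{2/3}. \]

\begin{definition}[Witness pairs]
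\emph{Anchor lists} are two maps $C_s,C_t\colon[0\dd m)\to\mathbb Z$. For a \emph{red} index $a$ and a \emph{blue} index $b$ in $[0\dd m)$, let
\begin{align*}
P(a)&=s[C_s(a)\dd C_s(a)+d), & Q(a)&=s[C_s(a)-d\dd C_s(a))^R,\\
P'(b)&=t[C_t(b)\dd C_t(b)+d), & Q'(b)&=t[C_t(b)-d\dd C_t(b))^R.
\end{align*}
The set of \emph{witness pairs} is
\[ \W=\{(a,b):\ \lcp(P(a),P'(b))+\lcp(Q(a),Q'(b))\ge d\}. \]
\end{definition}

A witness pair exhibits a common substring of length $d$. The first lemma provides a converse.

\begin{lem}[Anchors]\label{lem:anchors}
There are anchor lists with $m=O(n/d^{3/4})$, depending on the input and on a random seed, with the following properties. The seed can be sampled, and any one anchor computed, in $\tO(\sqrt d)$ time. If $s$ and $t$ have a common substring of length $d$, then $\W\ne\emptyset$ with probability at least $1/24$.
\end{lem}

With these lists, membership in $\W$ can be tested in $\tO(\sqrt d)$ time.

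\begin{definition}[Good key pairs]
A \emph{key pair} consists of two functions $f,g$ from $[0\dd m)$ to $O(\log n)$-bit keys. The \emph{bucket} of a red index $a$ is $\{b: g(b)=f(a)\}$. The key pair is \emph{good} if some $a$ has a nonempty bucket in which at least a $1/k$ fraction of the indices $b$ satisfy $(a,b)\in\W$.
\end{definition}

\begin{lem}[Keys]\label{lem:keys}
Fix the anchor lists of Lemma~\ref{lem:anchors}. A randomized preprocessing step taking $\tO(r\sqrt d)$ time defines $O(\log^4 n)$ key pairs, each of which can be evaluated in $\tO(\sqrt d)$ time. If $\W\neq\emptyset$, then with probability at least $9/10$ one of them is good.
\end{lem}

\begin{lem}[Search]\label{lem:search}
Let $\W\subseteq[0\dd m)^2$ be any set and $(f,g)$ a key pair, such that $f$, $g$, and membership in $\W$ can be computed in time $T\ge1$. There is a quantum algorithm that runs in $\tO(m^{2/3}T)$ time and outputs either an element of $\W$ or ``fail''. If $(f,g)$ is good, it outputs an element of $\W$ with probability $\Omega(1)$.
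\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For a given $d$, sample the anchor lists, construct the key pairs, and apply Lemma~\ref{lem:search} to each key pair. This takes time
\[ \tO\big(m^{2/3}\sqrt d\big)=\tO\big((n/d^{3/4})^{2/3}\,d^{1/2}\big)=\tO(n^{2/3}). \]
If a common substring of length $d$ exists, we find a witness pair with probability $\Omega(1)$. If none exists, then $\W$ is empty and we find nothing. So $O(\log n)$ repetitions decide the question with high probability, and a binary search over $d$ gives the maximum length.
\end{proof}

\subsection{Searching without a Quantum Walk}\label{sec:search}

We prove Lemma~\ref{lem:search}. The algorithm has a fixed running time and verifies its output, so we may assume that $(f,g)$ is good. Let $a^\star$ be a red index that shows this, and let $G$ be the set of $b$ in its bucket with $(a^\star,b)\in\W$. Then $|G|\ge1$, and the bucket has size at most $k|G|$.

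\paragraph{Shortening the keys.}
Compose $f$ and $g$ with one uniformly random $\mathbb F_2$-linear map to $\log_2 r$ bits, so that keys lie in $[0\dd r)$. Two distinct keys merge with probability $1/r$, so the bucket of $a^\star$ gains at most $m/r=k$ elements in expectation. By Markov's inequality, with probability at least $1/2$ the new bucket $B\supseteq G$ satisfies
\begin{equation}\label{eq:bucket}
|B|\le k|G|+2k\le 3k|G|.
\end{equation}
Assume that this holds, and write $f,g$ for the shortened keys.

\paragraph{The table.}
We run the rest of the algorithm once for each $\ell\in\{1,2,4,\dots,r\}$. For a tuple $K=(b_1,\dots,b_\ell)\in[0\dd m)^\ell$, let $D_K$ be the array of $r$ cells given by
\[ D_K[\kappa]=\bigoplus_{i:\ g(b_i)=\kappa} b_i\ \in[0\dd m). \]
Call $K$ \emph{marked} if $(a,D_K[f(a)])\in\W$ for some red index $a$. Given the table, Grover search over $a$ tests this in $\tO(\sqrt m\,T)$ time, and finds an element of $\W$ if $K$ is marked.

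\begin{lem}\label{lem:marked}
For one of the values of $\ell$, at least a $1/(18k)$ fraction of the tuples are marked.
\end{lem}
\begin{proof}
Take the largest power of two $\ell\le\min\{r,\,m/|B|\}$. If exactly one entry of $K$ lies in $B$ and that entry lies in $G$, then it equals $D_K[f(a^\star)]$, and $K$ is marked. For uniform $K$ this has probability
\[ \ell\,\frac{|G|}{m}\Big(1-\frac{|B|}m\Big)^{\ell-1}\ \ge\ \ell\,\frac{|G|}{m}\Big(1-\frac1\ell\Big)^{\ell-1}\ \ge\ \frac{\ell|G|}{3m}. \]
If $\ell=r$, this is at least $1/(3k)$. Otherwise $\ell>m/(2|B|)$, and it is at least $|G|/(6|B|)\ge1/(18k)$ by \eqref{eq:bucket}.
\end{proof}

\paragraph{The reflection.}
We apply amplitude amplification to
\[ \ket\psi=m^{-\ell/2}\sum_K\ket K\ket{D_K}, \]
which occupies $\ell$ index registers and a table. Let $\mathcal H$ be the span of the states $\ket K\ket{D_K}$.

\begin{lem}\label{lem:reflect}
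The state $\ket\psi$ can be prepared in $\tO(rT)$ time. An operator that acts on $\mathcal H$ as $2\ket\psi\bra\psi-I$ can be applied in $\tO(\sqrt\ell\,T)$ time.
\end{lem}
\begin{proof}
Let $H_i$ apply a Hadamard gate to every qubit of index register $i$. Let $V_i$ XOR the content $b_i$ of that register into cell $g(b_i)$ of the table. The operator $U_i=V_iH_i$ takes $\tO(T)$ time. The $V_i$ commute with each other, and $H_i$ commutes with $H_j$ and $V_j$ for $j\ne i$. Hence the $U_i$ commute, and
\[ U:=U_1\cdots U_\ell=(V_1\cdots V_\ell)(H_1\cdots H_\ell). \]
So $U$ maps the all-zero state to $\ket\psi$, which proves the first claim. It also maps the space of states whose table is zero onto $\mathcal H$. Let $Z$ negate every basis state in which some index register is nonzero. Then $UZU^{-1}$ acts on $\mathcal H$ as $2\ket\psi\bra\psi-I$.

The sign applied by $Z$ is an OR of $\ell$ bits. Grover search therefore implements $Z$ by a circuit with $\tO(\sqrt\ell)$ gates on work qubits and $\tO(\sqrt\ell)$ calls to
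\[ F=\sum_i\ket i\bra i\otimes F_i, \]
where $i$ is held in the work qubits, and $F_i$ flips a work qubit if index register $i$ is nonzero. Conjugate this whole circuit by $U$. The gates on work qubits commute with $U$ and do not change. For $j\ne i$, the operator $U_j$ commutes with both $F_i$ and $U_i$, so each call to $F$ becomes
\[ UFU^{-1}=\sum_i\ket i\bra i\otimes U_iF_iU_i^{-1}. \]
This takes only $\tO(T)$ time: fetch register $i$ by random access, apply $U_i^{-1}$, $F_i$, and $U_i$, and put the register back. The conjugated circuit implements $UZU^{-1}$ in $\tO(\sqrt\ell\,T)$ time.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:search}]
For each $\ell$, run amplitude amplification with $\varepsilon=1/(18k)$, and search each measured table for an element of $\W$. The marked and unmarked parts of $\ket\psi$ lie in $\mathcal H$, so Lemma~\ref{lem:reflect} supplies the reflection. By Lemma~\ref{lem:marked}, one of the runs succeeds with constant probability. The total time is
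\[ \tO\big(rT+\sqrt k\,(\sqrt m+\sqrt r)\,T\big)=\tO(m^{2/3}T).\qedhere \]
\end{proof}

\subsection{Construction of Good Keys}\label{sec:keys}

We prove Lemma~\ref{lem:keys}. Sample $N=\lceil r\ln(20m)\rceil$ blue indices independently and uniformly. Arrange their distinct strings $P'(b)$ in a balanced binary search tree, the \emph{$P$-tree}, and their distinct strings $Q'(b)$ in another, the \emph{$Q$-tree}. A node represents its string by a blue index. Building the trees takes $\tO(r)$ comparisons, hence $\tO(r\sqrt d)$ time, and they never change afterwards.

A search for a string follows a path of $O(\log n)$ nodes from the root, in $\tO(\sqrt d)$ time. It ends either at a node holding an equal string or in a \emph{gap}, that is, at a missing child.

Sort all $m$ blue indices by $P'$, breaking ties arbitrarily. Any $k$ consecutive ones miss the sample with probability $(1-k/m)^N\le1/(20m)$. The indices whose searches end in a given gap are consecutive in this order, and none of them is sampled. The same holds for $Q'$. By a union bound, with probability at least $9/10$,
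\begin{equation}\label{eq:gaps}
\text{every gap of either tree receives fewer than $k$ blue indices.}
\end{equation}

\begin{construction}[Key pairs]\leavevmode
\begin{itemize}
\item \textbf{Gap keys.} Let $f(a)$ and $g(b)$ be the places where the searches for $P(a)$ and $P'(b)$ end in the $P$-tree. A second key pair is defined in the same way from the $Q$-tree.
\item \textbf{Pivot keys.} There is one key pair for each choice of two depths $\delta,\delta'$ and two scales $e,e'\in[0\dd\lceil\log_2(d+1)\rceil]$. For a red index $a$, let $u$ be the node at depth $\delta$ on the search path of $P(a)$, and $v$ the node at depth $\delta'$ on that of $Q(a)$. Put $x=\lcp(P(a),u)$ and $y=\lcp(Q(a),v)$. For a blue index $b$, define $u',v',x',y'$ likewise from $P'(b)$ and $Q'(b)$. Set
\[
f(a)=\Big(u,\ v,\ \Big\lfloor\frac{x}{2^{e}}\Big\rfloor,\ \Big\lfloor\frac{y}{2^{e'}}\Big\rfloor\Big),\qquad
g(b)=\Big(u',\ v',\ \Big\lceil\frac{d-y'}{2^{e}}\Big\rceil,\ \Big\lceil\frac{d-x'}{2^{e'}}\Big\rceil\Big).
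\]
If $u$ or $v$ does not exist, or if $x+y<d$, then $f(a)$ is instead a dummy key $\bot$. If $u'$ or $v'$ does not exist, or if $x'+y'<d$, then $g(b)$ is instead a different dummy key $\bot'$.
\end{itemize}
\end{construction}

These are $O(\log^4n)$ key pairs, and each can be evaluated in $\tO(\sqrt d)$ time.

\begin{proof}[Proof of Lemma~\ref{lem:keys}]
Assume \eqref{eq:gaps}, and let $(a,b)\in\W$. Suppose first that the searches for $a$ and $b$ end in the same gap of one of the trees. Under the corresponding gap keys, the bucket of $a$ contains $b$ and has fewer than $k$ elements, so this key pair is good.

Otherwise we use pivot keys. Observe that
\begin{equation}\label{eq:min}
\min\{x,x'\}+\min\{y,y'\}\ge d
\end{equation}
is equivalent to the four inequalities
\begin{equation}\label{eq:four}
x+y\ge d,\qquad x'+y'\ge d,\qquad d-y'\le x,\qquad d-x'\le y.
\end{equation}
Whenever a red and a blue index have equal pivot keys, they have $u=u'$ and $v=v'$ and satisfy \eqref{eq:four}. By \eqref{eq:min} and \eqref{eq:lcp}, they form a witness pair. So a pivot key pair is good as soon as some bucket is nonempty, and it remains to choose parameters with $f(a)=g(b)$.

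Let $\delta$ be the depth of the last node $u$ shared by the search paths of $P(a)$ and $P'(b)$. The searches do not end in the same gap, so either one of them stops at $u$, or they leave $u$ on different sides. In both cases $u$ lies weakly between $P(a)$ and $P'(b)$, and \eqref{eq:lcp} gives $\lcp(P(a),P'(b))=\min\{x,x'\}$. Choose $\delta'$ in the same way in the $Q$-tree. As $(a,b)\in\W$, we obtain \eqref{eq:min}, and hence \eqref{eq:four}.

Thus neither key is a dummy, and $[d-y'\dd x]$ is a nonempty subinterval of $[0\dd d]$. Take the least $e\ge0$ for which this interval contains at most one multiple of $2^e$; then $e\le\lceil\log_2(d+1)\rceil$. It contains exactly one. This is clear for $e=0$, and for $e>0$ it contains two consecutive multiples of $2^{e-1}$, one of which is a multiple of $2^e$. Therefore $\lceil(d-y')/2^e\rceil=\lfloor x/2^e\rfloor$. Choosing $e'$ likewise for $[d-x'\dd y]$ gives $f(a)=g(b)$.
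\end{proof}

\subsection{Construction of Good Anchor Lists}\label{sec:anchors}

We prove Lemma~\ref{lem:anchors}. For $d<14$, take every position in $[1\dd n]$ as an anchor, with repetitions to make $m$ a power of $8$. For $d\ge14$, put
\[ M=\lfloor(d/14)^{1/4}\rfloor,\qquad w=M^2\le\sqrt d. \]
A \emph{gram} is a string of length $10w$. Choose a prime $\pi=n^{O(1)}$ larger than $6w$ and than every character, including $\#$ and $\$$. The seed consists of independent uniform $\xi_0,\dots,\xi_{10w}\in[0\dd\pi)$, and a gram $A$ has the hash value
\[ \phi(A)=\Big(\xi_0+\sum_{z=1}^{10w}\xi_zA[z]\Big)\bmod\pi. \]
The hash values of distinct grams are uniform and pairwise independent.

\begin{construction}[Anchor lists]
The \emph{grid points} of $s$ are the multiples of $Mw$ in $[1\dd n]$, and those of $t$ are the multiples of $(M+1)w$ in $[1\dd n]$. Each grid point $p$ of $s$ contributes four anchors to $C_s$.
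\begin{itemize}
\item \textbf{Minimizer.} Add the position in $[p\dd p+2w)$ at which the gram of least hash value starts.
\item \textbf{Periodic anchors.} Call $s[p+3w\dd p+9w)$ the \emph{center} of $p$, and let $q$ be its least period. Extend the center as far as possible within $[p-d\dd p+d)$ while keeping period $q$, obtaining $s[L\dd R)$. Let $c\in[L\dd L+q)$ be the position at which the least rotation of $s[L\dd L+q)$ starts. Add $R$, $c$, and $c+q$.
\end{itemize}
Ties are broken to the left. The list $C_t$ is defined in the same way from $t$. Repeat entries so that both lists have the same length $m$, a power of $8$.
\end{construction}

We have $m=O(n/M^3)=O(n/d^{3/4})$. To compute an anchor, read the $O(w)$ characters following $p$. One convolution by FFT gives all $2w$ hash values in $\tO(w)$ time, and $q$ takes $O(w)$ time. Each of $L$ and $R$ is found by one $\lcp$ computation between two strings shifted by $q$, in $\tO(\sqrt d)$ time. Finally, $c$ takes $O(w)$ more time. The total is $\tO(\sqrt d)$.

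\begin{proof}[Proof of Lemma~\ref{lem:anchors}]
Let $X=X[0\dd d)$ be a common substring, and let $i$ and $j$ be the starting positions of its \emph{leftmost} occurrences in $s$ and $t$. It suffices to find an offset $h\in[0\dd d]$ such that $i+h$ appears in $C_s$ and $j+h$ appears in $C_t$, since these anchors form a witness pair.

By the Chinese remainder theorem, there is $\nu\in[0\dd M(M+1))$ such that $M$ divides $\lceil i/w\rceil+\nu$ and $M+1$ divides $\lceil j/w\rceil+\nu$. Put $o=\nu w$, and note that
\[ o+13w\le(M^2+M+12)M^2\le14M^4\le d. \]
Then $(\lceil i/w\rceil+\nu)w=i+\alpha$ is a grid point of $s$, and $(\lceil j/w\rceil+\nu)w=j+\beta$ is a grid point of $t$, where $\alpha,\beta\in[o\dd o+w)$. We use only the anchors of these two grid points. Consider the $3w$ grams that start at the offsets $[o\dd o+3w)$ of $X$, all of which lie inside $X$.

\medskip\noindent\textbf{Case 1: these grams are distinct.}
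The two minimizers are chosen from the offsets $[\alpha\dd\alpha+2w)$ and $[\beta\dd\beta+2w)$. Both ranges lie in $[o\dd o+3w)$ and contain $[o+w\dd o+2w)$. Call a gram \emph{low} if its hash value is less than $\lfloor\pi/(6w)\rfloor$. This has probability $\eta\in[\frac1{12w},\frac1{6w}]$. By pairwise independence, a given one of the $3w$ grams is the only low one with probability at least $\eta-3w\eta^2\ge\eta/2$. These events are disjoint. So with probability at least $w\eta/2\ge1/24$, there is a unique low gram and its offset $h$ lies in $[o+w\dd o+2w)$. The two minimizers are then $i+h$ and $j+h$.

\medskip\noindent\textbf{Case 2: two of these grams are equal.}
If they start at offsets $z<z'$, then $X[z\dd z'+10w)$ has period $z'-z<3w$. Hence $Y=X[o+3w\dd o+10w)$ has least period $q<3w$. The centers of both grid points are substrings of $Y$ of length $6w$, and each has least period exactly $q$. Indeed, the least period of a center divides $q$ by Lemma~\ref{lem:fw}, and it is then a period of $Y$, because the center contains $q$ consecutive characters of $Y$.

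Extend $Y$ as far as possible within $X$ while keeping period $q$, obtaining $X[\lambda\dd\rho)$. We argue for the grid point in $s$; the argument for $t$ is identical and gives the same $h$. The interval $[L\dd R)$ contains $[i+\lambda\dd i+\rho)$.
\begin{itemize}
\item If $\rho<d$, the period breaks inside $X$. So $R=i+\rho$, and we take $h=\rho$.
\item If $\rho=d$, we claim that $L>i+\lambda-q$. When $\lambda>0$, the period breaks inside $X$ on the left, so $L=i+\lambda$. When $\lambda=0$, the inequality $L\le i-q$ would give an occurrence of $X$ at $i-q$, contrary to the choice of $i$.

The length-$q$ substrings of $s[L\dd R)$ are the rotations of a single word, and these $q$ rotations are distinct because $\per(Y)=q$. Let $h\in[\lambda\dd\lambda+q)$ be the offset at which the least of them starts in $X$. Then $i+h\equiv c\pmod q$, and the claim gives $L\le i+h<L+2q$. Hence $i+h\in\{c,c+q\}$.
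\end{itemize}
In Case 2 the required offset therefore exists for every seed.
\end{proof}

\section{Open Problems}\label{sec:open}

\begin{itemize}
\item Sections~\ref{sec:search} and~\ref{sec:keys} apply to any anchor lists. If an anchor takes time $T$ to compute, they find a witness pair in $\tO(m^{2/3}(T+\sqrt d))$ time. Is there an equally short construction of anchors with $m=\tO(n/d)$ and $T=\tO(\sqrt d)$? It would give the threshold bound of \cite{JN23} without the $d^{o(1)}$ factor.
\item Akmal and Jin ask whether $\tO(n^{2/3})$ is achievable when characters can only be compared. In our proof, the hash function $\phi$ is the only place where characters are used as integers. Can it be replaced by a comparison-based rule?
\end{itemize}

\begin{thebibliography}{MNRS11}\small

\bibitem[AJ22]{AJ22} S. Akmal and C. Jin. Near-optimal quantum algorithms for string problems. \emph{SODA} 2022; \emph{Algorithmica} 85(8):2260--2317, 2023. arXiv:2110.09696.

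\bibitem[Amb07]{Amb07} A. Ambainis. Quantum walk algorithm for element distinctness. \emph{SIAM J. Comput.} 37(1), 2007.

\bibitem[AS04]{AS04} S. Aaronson and Y. Shi. Quantum lower bounds for the collision and the element distinctness problems. \emph{J. ACM} 51(4), 2004.

\bibitem[BBBV97]{BBBV97} C. H. Bennett, E. Bernstein, G. Brassard, and U. Vazirani. Strengths and weaknesses of quantum computing. \emph{SIAM J. Comput.} 26(5), 1997.

\bibitem[BDH+05]{BDH05} H. Buhrman, C. D\"urr, M. Heiligman, P. H{\o}yer, F. Magniez, M. Santha, and R. de Wolf. Quantum algorithms for element distinctness. \emph{SIAM J. Comput.} 34(6), 2005.

\bibitem[BHMT02]{BHMT02} G. Brassard, P. H{\o}yer, M. Mosca, and A. Tapp. Quantum amplitude amplification and estimation. \emph{Contemp. Math.} 305, 2002.

\bibitem[BHT98]{BHT98} G. Brassard, P. H{\o}yer, and A. Tapp. Quantum cryptanalysis of hash and claw-free functions. \emph{LATIN} 1998.

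\bibitem[BK03]{BK03} S. Burkhardt and J. K\"arkk\"ainen. Fast lightweight suffix array construction and checking. \emph{CPM} 2003.

\bibitem[Boo80]{Boo80} K. S. Booth. Lexicographically least circular substrings. \emph{Inf. Process. Lett.} 10, 1980.

\bibitem[CCI+18]{CCI18} P. Charalampopoulos, M. Crochemore, C. S. Iliopoulos, T. Kociumaka, S. P. Pissis, J. Radoszewski, W. Rytter, and T. Wale\'n. Linear-time algorithm for long LCF with $k$ mismatches. \emph{CPM} 2018.

\bibitem[CK12]{CK12} A. M. Childs and R. Kothari. Quantum query complexity of minor-closed graph properties. \emph{SIAM J. Comput.} 41(6), 2012.

\bibitem[CKPR21]{CKPR21} P. Charalampopoulos, T. Kociumaka, S. P. Pissis, and J. Radoszewski. Faster algorithms for longest common substring. \emph{ESA} 2021.

\bibitem[FW65]{FW65} N. J. Fine and H. S. Wilf. Uniqueness theorems for periodic functions. \emph{Proc. Amer. Math. Soc.} 16, 1965.

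\bibitem[GM11]{GM11} M. T. Goodrich and M. Mitzenmacher. Invertible Bloom lookup tables. \emph{Allerton} 2011. arXiv:1101.2245.

\bibitem[Gro96]{Gro96} L. K. Grover. A fast quantum mechanical algorithm for database search. \emph{STOC} 1996.

\bibitem[JN23]{JN23} C. Jin and J. Nogler. Quantum speed-ups for string synchronizing sets, longest common substring, and $k$-mismatch matching. \emph{SODA} 2023. arXiv:2211.15945.

\bibitem[KK19]{KK19} D. Kempa and T. Kociumaka. String synchronizing sets: sublinear-time BWT construction and optimal LCE data structure. \emph{STOC} 2019.

\bibitem[KMP77]{KMP77} D. E. Knuth, J. H. Morris, and V. R. Pratt. Fast pattern matching in strings. \emph{SIAM J. Comput.} 6(2), 1977.

\bibitem[LS22]{LS22} F. Le Gall and S. Seddighin. Quantum meets fine-grained complexity: sublinear time quantum algorithms for string problems. \emph{ITCS} 2022. arXiv:2010.12122.

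\bibitem[MNRS11]{MNRS11} F. Magniez, A. Nayak, J. Roland, and M. Santha. Search via quantum walk. \emph{SIAM J. Comput.} 40(1), 2011.

\bibitem[RHH+04]{RHH04} M. Roberts, W. Hayes, B. R. Hunt, S. M. Mount, and J. A. Yorke. Reducing storage requirements for biological sequence comparison. \emph{Bioinformatics} 20(18), 2004.

\bibitem[SV13]{SV13} T. Starikovskaya and H. W. Vildh{\o}j. Time-space trade-offs for the longest common substring problem. \emph{CPM} 2013.

\bibitem[SWA03]{SWA03} S. Schleimer, D. S. Wilkerson, and A. Aiken. Winnowing: local algorithms for document fingerprinting. \emph{SIGMOD} 2003.

\bibitem[Wei73]{Wei73} P. Weiner. Linear pattern matching algorithms. \emph{SWAT (FOCS)} 1973.

\end{thebibliography}
\end{document}
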